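\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\OIG}{OIG}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Realizable regression in Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In realizable regression, a learner receives exact values of an unknown function from a class $H\subseteq[0,1]^X$ and must predict further values approximately. In 2023, Attias, Hanneke, Kalavasis, Karbasi, and Velegkas characterized the learnable classes by a scale-sensitive one-inclusion dimension $D$. Their bounds on the sample complexity leave a gap of $\log^2(D/\eps)$. They also conjectured that learnability is characterized by a scale-sensitive DS dimension, in analogy with multiclass classification.

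In this paper, we disprove this conjecture and close the gap. We construct a class whose DS dimension is finite at every scale, and grows as slowly as one wishes, but on which no learner beats the constant $1/2$. We then show that the worst-case sample complexity for one-inclusion dimension $D$ is $\Theta((D\log(1/\eps)+\log(1/\delta))/\eps)$. Thus, in contrast with classification, the factor $\log(1/\eps)$ can be unavoidable for all learners. Our approach uses the minor-subproducts introduced by Chepoi and Maat to define ample sets in Cartesian products. For ample classes we prove that the conjecture holds and that the logarithm disappears. Both lower bounds come from one family of sets, which shatter a minor-subproduct without containing a copy of it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Avant-propos}
Prediction is a problem about Cartesian products. The values of the functions of a class $H$ at $n$ points form a subset $S$ of a product of $n$ factors. Knowing all values but one places the target on a \emph{line} of $S$, and the learner has to choose an element of this line.

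For binary classes, the obstructions to choosing well are cubes. The number of examples needed to reach error $\eps$ with confidence $1-\delta$ is $\Theta((d+\log(1/\delta))/\eps)$, where $d$ is the VC-dimension \cite{EHKV,Ha}. For arbitrary label sets, the obstructions are the \emph{pseudo-cubes} of Daniely and Shalev-Shwartz \cite{DaSS}, i.e., the nonempty finite sets in which every line has at least two elements. Brukhim, Carmon, Dinur, Moran, and Yehudayoff \cite{BCDMY} proved that the resulting \emph{DS dimension} characterizes multiclass learnability. Recently Pabbaraju \cite{Pa}, building on \cite{HMMS} and matching a lower bound of \cite{HMZ}, showed that the binary formula remains valid when $d$ is the DS dimension.

In \emph{realizable regression} the labels are real numbers. They are observed exactly, but a prediction is accepted if it lies within $\gamma$ of the truth. The fat-shattering dimension governs regression with noise \cite{ABCH,BLW}, but it may be infinite for a learnable class here, because one exact value can identify the target. Simon \cite{Si} obtained lower bounds from a scaled Natarajan dimension. A characterization was found by Attias, Hanneke, Kalavasis, Karbasi, and Velegkas \cite{AHKKV}. They introduced a dimension $\OIG_\gamma$ based on orientations of one-inclusion graphs, and proved that the sample complexity $m_\gamma$ at scale $\gamma$ satisfies
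\begin{equation}\label{eq:old}
\Omega\Big(\frac{\OIG_{2\gamma}(H)}{\eps}\Big)\le m_\gamma(H;\eps,\delta)\le
O\Big(\frac{\OIG_\gamma(H)}{\eps}\log^2\frac{\OIG_\gamma(H)}{\eps}+\frac1\eps\log\frac1\delta\Big).
\end{equation}

The definition of $\OIG_\gamma$ quantifies over all prediction rules, so they also proposed a more concrete parameter. It is the dimension $\DS_\gamma$, defined by pseudo-cubes whose lines are $\gamma$-separated. They proved that a learnable class has finite $\DS_\gamma$ for all $\gamma>0$ and conjectured the converse. This leaves two questions. Do pseudo-cubes characterize realizable regression? Which logarithmic factors in \eqref{eq:old} are necessary?

\subsection{Our approach}
Chepoi and Maat \cite{ChMa} extended ample sets from hypercubes to Cartesian products by changing the objects that are shattered. They partition each factor into blocks and contract the blocks, which gives a \emph{minor-subproduct} $M$. A set $S$ \emph{shatters} $M$ if it meets every product of blocks. It is \emph{ample} if it contains a \emph{copy} of every minor-subproduct that it shatters.

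This language fits regression, because the learner observes elements of the factors but only has to predict their blocks. We show that shattered minor-subproducts bound the sample complexity from above. Their copies are pseudo-cubes, so for ample classes pseudo-cubes account for all the difficulty of learning.

A counterexample must therefore shatter a large minor-subproduct $M$ and contain nothing resembling a copy of it. At the same time, many of its lines must cross from one block to the other. In two dimensions, a long path winding around the square $M$ has these properties. We impose such a path independently on every pair of coordinates and call the result a \emph{spiral}. Spirals with many turns answer the first question, and the spiral with two turns answers the second.

The closest earlier examples known to us are the hexagon and the infinite tree of \cite{BCDMY}, in which squares are also replaced by other graphs. Giving each pair of coordinates its own auxiliary variables is reminiscent of the construction of Cai, F\"urer, and Immerman \cite{CFI}.

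\subsection{Our results}
The definitions are given in Sections \ref{sec:prelim} and \ref{sec:ample}, and all implied constants are absolute. Our first result says that ample classes behave as in classification.

\begin{theorem}\label{thm:ample}
If $H\subseteq[0,1]^X$ is ample, then for all $\gamma>0$ and $\eps,\delta\in(0,\frac12]$,
\[
m_{2\gamma}(H;\eps,\delta)=O\Big(\frac{\DS_\gamma(H)+\log(1/\delta)}{\eps}\Big).
\]
\end{theorem}

Our first main result disproves the conjecture of \cite{AHKKV}.

\begin{theorem}\label{thm:DS}
Let $\varphi:(0,1)\to[1,\infty)$ be nonincreasing, with $\varphi(\gamma)\to\infty$ as $\gamma\to0$. There is a countable class $H\subseteq[0,1]^X$ with the following properties:
\begin{itemize}
\item[(1)] $\DS_\gamma(H)\le\varphi(\gamma)$ for every $\gamma\in(0,1)$;
\item[(2)] for every learner and every sample size, the supremum of the expected absolute error over all targets and distributions is at least $\frac12$.
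\end{itemize}
In particular, $H$ is not learnable.
\end{theorem}

Both assertions are best possible. If $\DS_\gamma(H)$ is bounded independently of $\gamma$, then the ordinary DS dimension of $H$ is finite, and $H$ is learnable by \cite{BCDMY}. The constant predictor $\frac12$ always has absolute error at most $\frac12$. We also show that no other condition on the individual lines of a pseudo-cube repairs the conjecture (Corollary \ref{cor:local}).

Our second main result gives the optimal bound on the sample complexity in terms of $\OIG_\gamma$.

\begin{theorem}\label{thm:OIG}
Let $\gamma\in(0,\frac12)$ and let $D\ge1$ be an integer.
\begin{itemize}
\item[(1)] If $\OIG_\gamma(H)\le D$, then for all $\eps,\delta\in(0,\frac12]$,
\[
m_\gamma(H;\eps,\delta)=O\Big(\frac{D\log(1/\eps)+\log(1/\delta)}{\eps}\Big).
\]
\item[(2)] If $D\ge66$, then there is a class $H$ with $\OIG_\gamma(H)\le D$ such that, for all $\eps,\delta\in(0,\frac1{32}]$,
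\[
m_\gamma(H;\eps,\delta)=\Omega\Big(\frac{D\log(1/\eps)+\log(1/\delta)}{\eps}\Big).
\]
\end{itemize}
\end{theorem}

The lower bound applies to all learners, including improper and randomized ones, and one class serves for all $\eps$ and $\delta$. Consequently, no notion of dimension can extend the formula $\Theta((d+\log(1/\delta))/\eps)$ of \cite{Ha,Pa} to regression at a fixed scale.

\subsection{Organization}
Section \ref{sec:prelim} collects the definitions and a known probabilistic lemma. Theorem \ref{thm:ample} is proved in Section \ref{sec:ample}. Spirals are introduced in Section \ref{sec:spirals}, with the two-turn spiral as a running example. Theorems \ref{thm:DS} and \ref{thm:OIG} are proved in Sections \ref{sec:DS} and \ref{sec:OIG}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cartesian products and minor-subproducts}
Let $[n]=\{1,\ldots,n\}$ and $S\subseteq U=U_1\times\ldots\times U_n$. The \emph{trace} $S|_Y$ on $Y\subseteq[n]$ consists of the restrictions to $Y$ of the tuples of $S$. The \emph{line} of $S$ through $s\in S$ in direction $i$ consists of all tuples of $S$ that agree with $s$ outside coordinate $i$. The $i$-coordinates of these tuples are the \emph{values} of the line. We always consider a line together with its direction.

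\begin{definition}[Minor-subproducts and ample sets \cite{ChMa}]
A partition of each $U_i$ into nonempty blocks defines a \emph{minor-subproduct} $M$ of $U$, whose $i$th factor is the set of blocks of $U_i$. A set $S\subseteq U$ \emph{shatters} $M$ if it meets $B_1\times\ldots\times B_n$ for every choice of blocks $B_i\subseteq U_i$. A \emph{copy} of $M$ is a product $W_1\times\ldots\times W_n$ in which $W_i$ has exactly one element in each block of $U_i$. If $U$ is finite, then $S$ is \emph{ample} when it contains a copy of each minor-subproduct that it shatters.
\end{definition}

We only use \emph{two-block} minor-subproducts. They split each $U_i$ into a \emph{negative} block $U_i^-$ and a \emph{positive} block $U_i^+$, so that every element of $U_i$ has a \emph{sign}.

\begin{definition}[Pseudo-copies]
A \emph{pseudo-copy} of a two-block minor-subproduct is a nonempty finite set $C\subseteq U$ such that every line of $C$ has values of both signs.
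\end{definition}

\subsection{Realizable regression}
Let $H\subseteq[0,1]^X$. We take $X$ countable, so that no questions of measurability arise. For $x=(x_1,\ldots,x_n)\in X^n$, set $H|_x=\{(h(x_1),\ldots,h(x_n)):h\in H\}$.

A \emph{learner} receives $m$ examples $(x_t,h(x_t))$, where $h\in H$ is an unknown \emph{target} and the $x_t$ are drawn independently from an unknown distribution $\mu$ on $X$. It returns a \emph{predictor} $f:X\to[0,1]$, possibly using randomness. At scale $\gamma$, the predictor \emph{errs} at $x$ if $|f(x)-h(x)|>\gamma$, and its \emph{error} is the $\mu$-measure of the set of such $x$. Its \emph{absolute error} is $\E_{x\sim\mu}|f(x)-h(x)|$.

The \emph{sample complexity} $m_\gamma(H;\eps,\delta)$ is the least $m$ for which some learner has error at most $\eps$ with probability at least $1-\delta$, for all $h$ and $\mu$. The class is \emph{learnable} if this number is finite for all $\gamma,\eps,\delta>0$. This is equivalent to PAC learnability for the absolute error.

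We often use the following observation. If the pointwise median of a finite family of predictors errs at $x$, then at least half of these predictors err at $x$. The same holds for weighted families. When the median is not unique, we take the least one.

\subsection{Pseudo-cubes and orientations}
The next two definitions are from \cite{AHKKV}.

\begin{definition}[Scaled DS dimension]
A \emph{$\gamma$-pseudo-cube} is a nonempty finite set $C\subseteq[0,1]^n$ in which each line has at least two values, any two of them differing by more than $\gamma$. Then $\DS_\gamma(H)$ is the supremum of all $n$ such that $H|_x$ contains a $\gamma$-pseudo-cube for some $x\in X^n$.
\end{definition}

\begin{definition}[Scaled one-inclusion dimension]
An \emph{orientation} of a finite set $S\subseteq[0,1]^n$ selects one value of each line of $S$. The \emph{$\gamma$-outdegree} of $s\in S$ is the number of directions $i$ in which the value selected on the line through $s$ differs from $s_i$ by more than $\gamma$. Call $S$ \emph{hard} if every orientation has a tuple of $\gamma$-outdegree greater than $n/3$. Then $\OIG_\gamma(H)$ is the supremum of all $n$ such that $H|_x$ contains a hard set for some $x\in X^n$.
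\end{definition}

We call a nonempty finite set a \emph{weak $\gamma$-pseudo-cube} if the values of each of its lines have diameter greater than $\gamma$. The corresponding dimension $\DS^*_\gamma(H)$ is at least $\DS_\gamma(H)$.

\subsection{Leave-one-out errors}
A learner is \emph{symmetric} if it is deterministic and ignores the order of its examples. Given $h\in H$ and $x_1,\ldots,x_n\in X$, an index $i$ is a \emph{leave-one-out error} if the predictor trained on the other $n-1$ examples errs at $x_i$. The following lemma and its proof are due to Aden-Ali, Cherapanamjeri, Shetty, and Zhivotovskiy \cite{ACSZ}.

\begin{lemma}\label{lem:loo}
Suppose that a symmetric learner makes at most $K$ leave-one-out errors for every target and every sequence of $t$ points with $n<t\le2n$. Then some learner using $2n$ examples has error at most $8(K+\ln(2/\delta))/n$ with probability at least $1-\delta$.
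\end{lemma}

\begin{proof}
For $n\le t<2n$, let $f_t$ be trained on the first $t$ examples and let $R_t$ be its error. Let $L_t\in\{0,1\}$ indicate that $f_t$ errs on example $t+1$. Given the first $t$ examples, the expectation of $e^{-L_t}$ is $1-(1-e^{-1})R_t\le e^{-R_t/2}$. Hence $\E\exp(\sum_t(R_t/2-L_t))\le1$.

Now condition on the multiset of the first $t+1$ examples and on all later examples. This determines $L_s$ for $s>t$, and $L_t=1$ has conditional probability at most $K/(t+1)$. So the conditional expectation of $e^{L_t}$ is at most $e^{2K/n}$. Applying this for $t=n,n+1,\ldots$ in turn gives $\E\exp(\sum_tL_t)\le e^{2K}$.

By Markov's inequality, with probability at least $1-\delta$ we have both $\sum_tR_t\le2\sum_tL_t+2\ln(2/\delta)$ and $\sum_tL_t\le2K+\ln(2/\delta)$. The median of the $f_t$ has error at most $\frac2n\sum_tR_t$, which gives the result.
\end{proof}

\section{Shattering and ampleness in regression}\label{sec:ample}

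In this section, we bound the sample complexity of an arbitrary class by its shattered minor-subproducts and deduce Theorem \ref{thm:ample}. Throughout, $x\in X^n$ has distinct entries and $V=V_1\times\ldots\times V_n$ is a product of nonempty finite subsets of $[0,1]$.

\begin{definition}[Ample classes]
A class $H$ is \emph{ample} if $H|_x\cap V$ is ample in $V$ for all such $x$ and $V$.
\end{definition}

By the closure properties established in \cite{ChMa}, every ample set in a product of finite subsets of $[0,1]$ is an ample class.

\begin{definition}[Separated minor-subproducts]
A two-block minor-subproduct of $V$ is \emph{$\gamma$-separated} if $|a-b|>\gamma$ whenever $a\in V_i^-$ and $b\in V_i^+$. Let $\Psi_\gamma(H)$ be the supremum of all $n$ such that some $H|_x\cap V$ shatters a $\gamma$-separated minor-subproduct of $V$.
\end{definition}

This is a scaled version of the $\Psi$-dimensions of \cite{BCHL}. We use the following theorem of Haussler, Littlestone, and Warmuth \cite{HLW}: if $C\subseteq\{-1,1\}^Y$ has VC-dimension at most $d$, then the subgraph of the hypercube induced by $C$ can be oriented with all outdegrees at most $d$. As in \cite{BL,AHHM}, we apply it after discarding the points whose labels lie in neither block.

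\begin{proposition}\label{prop:psi}
If $\Psi_\gamma(H)=d<\infty$, then some symmetric learner makes at most $16d$ leave-one-out errors at scale $2\gamma$, for every target and every finite sequence of points.
\end{proposition}

\begin{proof}
Choose independent uniform signs $\xi_k\in\{-1,1\}$ for $0\le k\le\lfloor1/\gamma\rfloor+1$. For $v\in[0,1]$ with $k\gamma\le v<(k+1)\gamma$, set $\psi(v)=(\xi_k+\xi_{k+1})/2$. If $\psi(v)\psi(w)=-1$, then the intervals of $v$ and $w$ are neither equal nor consecutive, so $|v-w|>\gamma$. If $|v-w|>2\gamma$, then $\psi(v)$ and $\psi(w)$ involve four different signs, so $\psi(v)\psi(w)=-1$ with probability $\frac18$.

For fixed $\psi$ and finite $Y\subseteq X$, let
\[
C_{\psi,Y}=\{(\psi\circ h)|_Y:h\in H\}\cap\{-1,1\}^Y.
\]
Suppose that $C_{\psi,Y}$ shatters $Z\subseteq Y$, and choose a function of $H$ for each sign pattern on $Z$. At each point of $Z$, split the values of these functions according to $\psi$. This gives a shattered $\gamma$-separated minor-subproduct, so $|Z|\le d$. We can therefore fix an orientation of each $C_{\psi,Y}$ with outdegrees at most $d$.

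At a point $z$ that occurs in the sample, the learner returns its label. At any other point $z$, let $Y$ consist of $z$ and the sample points whose labels $v$ have $\psi(v)\ne0$. The labels define a sign pattern on $Y\setminus\{z\}$. If it has two extensions in $C_{\psi,Y}$, let $p_\psi$ be the sign at $z$ of the head of the edge joining them. If it has one extension, let $p_\psi$ be its sign at $z$, and otherwise let $p_\psi=1$. Set
\[
r(v)=\Pr\nolimits_\psi[\psi(v)=-p_\psi].
\]
The learner returns the least $v$ with $r(v)<\frac1{16}$, or $0$ if there is none. If $|v-w|>2\gamma$, then $r(v)+r(w)\ge\frac18$. Hence the learner can err at $z$ only if $r(h(z))\ge\frac1{16}$.

Consider a target $h$ and points $x_1,\ldots,x_n$. Repeated points cause no leave-one-out errors. For any other point $x_i$, let $r_i$ be the function $r$ computed when $x_i$ is left out. For fixed $\psi$, all these points with $\psi(h(x_i))\ne0$ lead to the same set $Y$. Those with $p_\psi=-\psi(h(x_i))$ correspond to distinct edges leaving $(\psi\circ h)|_Y$, so there are at most $d$ of them. Averaging over $\psi$ gives $\sum_ir_i(h(x_i))\le d$. Thus there are at most $16d$ errors.
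\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ample}]
If $H|_x\cap V$ shatters a $\gamma$-separated minor-subproduct, then by ampleness it contains a copy of it. This copy is a $\gamma$-pseudo-cube. Hence $\Psi_\gamma(H)\le\DS_\gamma(H)$, and the bound follows from Proposition \ref{prop:psi} and Lemma \ref{lem:loo}.
\end{proof}

\section{Spirals}\label{sec:spirals}

In this section, we define the sets used in both lower bounds and establish their basic properties.

\subsection{Definition and a running example}
For $q\ge1$, let $P_q$ be the path with vertices $0,1,\ldots,4q-1$. Call a vertex \emph{positive} if it is congruent to $0$ or $3$ modulo $4$, and \emph{negative} otherwise. Each interior vertex has one neighbor of each sign. The two endpoints are positive, and their only neighbors are negative.

The \emph{type} of an edge is the pair formed by the sign of its even end and the sign of its odd end. Along the path, the types are $(+,-),(-,-),(-,+),(+,+)$, repeated periodically. So the type $(+,+)$ occurs $q-1$ times, and each other type occurs $q$ times.

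\begin{definition}[Spirals]
Let $I=[n]$ with $n\ge2$, or let $I=\N=\{1,2,\ldots\}$ and $n=\infty$. For $i\in I$, let $U_i$ be the set of vectors $u_i=(u_{ij})_{j\in I\setminus\{i\}}$ of vertices of $P_q$ such that
\begin{itemize}
\item $u_{ij}$ is even if $i<j$ and odd if $i>j$;
\item all entries of $u_i$ have the same sign.
\end{itemize}
This common sign splits $U_i$ into two blocks and defines a minor-subproduct $M$. The \emph{spiral with $q$ turns} is
\[
S_{n,q}=\Big\{u\in\prod_{i\in I}U_i:\ |u_{ij}-u_{ji}|=1\text{ for all }i\ne j\Big\}.
\]
\end{definition}

We say that a coordinate $i$ of $u$ is positive or negative according to the sign of $u_i$. A tuple of $S_{n,q}$ is obtained by choosing a sign for each coordinate and then, independently for each pair $i<j$, an edge $\{u_{ij},u_{ji}\}$ of the corresponding type. For finite $n$, the spiral $S_{n,1}$ is the set of sign vectors with at most one positive entry, which is ample. For $q\ge2$, all sign vectors occur, so $S_{n,q}$ shatters $M$.

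\begin{example}[Two turns]\label{ex:two}
The path $P_2$ has the following signs.
\[
\begin{array}{c|cccccccc}
\text{vertex}&0&1&2&3&4&5&6&7\\ \hline
\text{sign}&+&-&-&+&+&-&-&+
\end{array}
\]
For $u\in S_{n,2}$, write $i\to j$ if $u_{ij}\in\{2,3,4,5\}$. Whether $i\to j$ holds depends only on $u_i$. Inspection of the seven edges gives three rules:
\begin{itemize}
\item[(a)] if $i$ and $j$ are both positive, then $i\to j$ and $j\to i$;
\item[(b)] if they have opposite signs, then $i\to j$ if and only if $j\to i$;
\item[(c)] if they are both negative, then exactly one of $i\to j$ and $j\to i$ holds.
\end{itemize}
\end{example}

\subsection{Lines and traces of spirals}

\begin{lemma}\label{lem:spiral}
For finite $n\ge2$ and $q\ge2$, the following hold:
\begin{itemize}
\item[(1)] the number of tuples of $S_{n,q}$ with exactly $k$ positive coordinates is
\[
\binom nk q^{\binom n2}(1-1/q)^{\binom k2};
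\]
\item[(2)] every line of $S_{n,q}$ has exactly one negative value and at most one positive value;
\item[(3)] in each direction, a fraction at least $1-(n-1)/q$ of the tuples lie on lines with two values;
\item[(4)] no trace $S_{n,q}|_{\{i,j\}}$ with $i\ne j$ contains a pseudo-copy.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (1) follows from the numbers of edges of each type.

To prove (2), fix $u\in S_{n,q}$ and a direction $i$. A value of the line through $u$ is obtained by choosing a neighbor of $u_{ji}$ in $P_q$ for each $j\ne i$, all of the same sign. Every vertex of $P_q$ has exactly one negative neighbor and at most one positive neighbor, which gives (2).

Moreover, a positive value exists unless some $u_{ji}$ is an endpoint of $P_q$. Let $u$ be uniformly random and condition on its signs. Then $u_{ji}$ can be an endpoint only if $j$ is positive and $i$ is negative, in which case this happens with probability $1/q$. A union bound over $j$ gives (3).

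To prove (4), suppose that $C\subseteq S_{n,q}|_{\{i,j\}}$ is a pseudo-copy. Choose $(u_i,u_j)\in C$ maximizing $u_{ij}+u_{ji}$. Exchanging $i$ and $j$ if necessary, we have $u_{ij}=u_{ji}-1$. The set $C$ contains a pair $(u_i',u_j)$ in which $u_i'$ has the sign opposite to that of $u_i$. Then $u'_{ij}$ is the other neighbor of $u_{ji}$, so $u'_{ij}=u_{ji}+1$. This contradicts maximality.
\end{proof}

\subsection{Spirals as classes of functions}
Let $0<\eta<\frac12$. An \emph{$\eta$-encoding} of a spiral is a family of injections $U_i\to[0,1]$ sending $U_i^-$ into $[0,\eta]$ and $U_i^+$ into $[1-\eta,1]$. Such injections exist also for $n=\infty$, since $U_i$ has at most the cardinality of the continuum. An encoding turns each tuple of the spiral into a function $I\to[0,1]$. Accordingly, we call a number in $[0,1]$ \emph{positive} if it exceeds $\frac12$ and \emph{negative} otherwise.

Our lower bounds use the standard pairing argument in the following form.

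\begin{lemma}\label{lem:pair}
Let $Y$ be finite and let $R$ be a nonempty finite set of functions $Y\to[0,\eta]\cup[1-\eta,1]$. Suppose that each line of $R$ has at most one value of each sign. For $x\in Y$, let $\pi_x$ be the fraction of $R$ lying on lines with two values in direction $x$. Let the target $h$ be uniform in $R$, and let $f$ be the output of any learner given $m\le|Y|$ examples from the uniform distribution on $Y$. Put $\beta_x=\frac12(1-m/|Y|)\pi_x$. Then
\[
\Pr[f(x)\text{ and }h(x)\text{ have different signs}]\ge\beta_x
\quad\text{and}\quad
\E|f(x)-h(x)|\ge(1-2\eta)\beta_x.
\]
\end{lemma}

\begin{proof}
The sample points and the randomness of the learner are independent of $h$. With probability at least $1-m/|Y|$, the point $x$ is not sampled. Fix such an outcome. Two targets on a common line in direction $x$ then produce the same examples and the same $f$. For one of them the sign of $f(x)$ is wrong. Their values at $x$ differ by at least $1-2\eta$, so their two distances to $f(x)$ add up to at least $1-2\eta$. Averaging over $h$ proves both inequalities.
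\end{proof}

\section{Pseudo-cubes versus learnability}\label{sec:DS}

In this section, we assemble spirals with more and more turns into a counterexample to the conjecture. We prove assertion (1) of Theorem \ref{thm:DS} for the larger dimension $\DS^*_\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:DS}]
For each $n\ge2$, choose $0<\eta_n\le\frac1{2n}$ with $\varphi(\eta_n)\ge n$. Let $X$ be the disjoint union of sets $X_n$, $n\ge2$, where $X_n$ is a copy of $[n]$. Fix an $\eta_n$-encoding of $S_{n,n^2}$. Each tuple of this spiral becomes a function on $X_n$, which we extend to $X$ by zero. Let $H$ be the countable class of all functions obtained in this way.

To prove (1), suppose that $H|_x$ contains a weak $\gamma$-pseudo-cube $C$, where $x\in X^d$. Since $\varphi\ge1$, we may assume $d\ge2$. The entries of $x$ are distinct, because a repeated entry forces the lines in its direction to be singletons. The trace of $C$ on any two coordinates is again a weak $\gamma$-pseudo-cube.

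We claim that all entries of $x$ lie in the same set $X_n$. Otherwise, consider the trace of $C$ on two entries from different sets. Each pair in this trace has a zero entry. Some pair has a nonzero first entry, since every line has at least two values. The line through this pair in the second direction is then a singleton, a contradiction.

Thus all entries of $x$ lie in one set $X_n$, and $d\le n$. Suppose that $\eta_n\le\gamma$, and let $C'$ be the trace of $C$ on two entries. Two values of the same sign differ by at most $\gamma$, so every line of $C'$ has values of both signs. Every pair of $C'$ comes from the encoded spiral $S_{n,n^2}$, except possibly $(0,0)$. We choose the encodings so that they avoid the value $0$. Then a line through $(0,0)$ would be a singleton, so $(0,0)\notin C'$. Hence $C'$ is the encoding of a pseudo-copy, contrary to Lemma \ref{lem:spiral}(4). Therefore $\gamma<\eta_n$ and
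\[
d\le n\le\varphi(\eta_n)\le\varphi(\gamma).
\]

To prove (2), fix a learner and a sample size $m$, and let $n>\max(m,1)$. We apply Lemma \ref{lem:pair} to the encoding of $S_{n,n^2}$ on $Y=X_n$. Its hypothesis holds by Lemma \ref{lem:spiral}(2), and $\pi_x\ge1-1/n$ by Lemma \ref{lem:spiral}(3). So for some target the expected absolute error is at least
\[
\frac12\Big(1-\frac mn\Big)\Big(1-\frac1n\Big)^2,
\]
which tends to $\frac12$ as $n\to\infty$. A learner achieving the parameters $\gamma,\eps,\delta$ has expected absolute error at most $\gamma+\eps+\delta$. Hence $H$ is not learnable.
\end{proof}

One could try to save the conjecture by changing the condition imposed on the lines. Let $\mathcal L$ be any family of nonempty finite subsets of $[0,1]$. Define the \emph{$\mathcal L$-dimension} in the same way as $\DS_\gamma$, using the nonempty finite sets in which the set of values of each line belongs to $\mathcal L$.

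\begin{corollary}\label{cor:local}
There is no collection of families $\mathcal L$ such that a class is learnable if and only if all its $\mathcal L$-dimensions are finite.
\end{corollary}

\begin{proof}
First suppose that, in each family of the collection, the diameters of the members are bounded away from zero. Then each $\mathcal L$-dimension is at most $\DS^*_\gamma$ for some $\gamma\in(0,1)$. So all of them are finite for the non-learnable class constructed above.

Otherwise, some family $\mathcal L$ contains sets $L_1,L_2,\ldots$ whose diameters tend to zero. The class $\prod_kL_k\subseteq[0,1]^\N$ has infinite $\mathcal L$-dimension. It is learnable: at any scale, all but finitely many values are known in advance with sufficient accuracy, and the remaining ones can be memorized.
\end{proof}

\section{Sample complexity and one-inclusion dimension}\label{sec:OIG}

The goal of this section is to prove Theorem \ref{thm:OIG}. All errors are measured at scale $\gamma$.

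\subsection{The upper bound}
We start from the weak learner of \cite{AHKKV}.

\begin{lemma}\label{lem:weak}
If $\OIG_\gamma(H)\le D$, then some deterministic learner using $D$ examples has expected error at most $\frac13$ for every target and distribution.
\end{lemma}

\begin{proof}
Put $n=D+1$ and fix a linear order on $X$. For a sorted tuple $x\in X^n$, consider all assignments of numbers in $[0,1]$ to the lines of $H|_x$. They form a compact space. For each $s\in H|_x$, the assignments for which $s$ has $\gamma$-outdegree at most $n/3$ form a closed subset. Since no finite subset of $H|_x$ is hard, finitely many of these closed sets always intersect. Hence one assignment works for all $s$.

The learner returns the known label at a sample point. At a new point, it sorts this point together with the sample and returns the number assigned to the line determined by the labels. It makes at most $n/3$ leave-one-out errors on $n$ points. By exchangeability, its expected error is at most $\frac13$.
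\end{proof}

The bound \eqref{eq:old} is obtained by boosting this learner on a fixed sample and using sample compression. We use instead boosting by filtering \cite{Fr}, with smooth distributions as in \cite{BHK} and with the median as in \cite{Ke}. Smoothness is obtained by selecting each training example from a fresh batch.

\begin{lemma}\label{lem:boost}
If $\OIG_\gamma(H)\le D$ and $N\ge2$ is an integer, then some learner using $ND\lceil60\log_2N\rceil$ examples has expected error at most $4/N$.
\end{lemma}

\begin{proof}
Let $T=\lceil60\log_2N\rceil$. We construct predictors $f_1,\ldots,f_T$ successively. Let $k_t(x)$ be the number of predictors among $f_1,\ldots,f_t$ that err at $x$. The learner can compute this number for any labeled example.

Define a distribution $\mu_t$ as follows: draw a batch $x_1,\ldots,x_N$ from $\mu$, and select $x_j$ with probability proportional to $2^{k_t(x_j)}$. Let $f_{t+1}$ be the output of the learner of Lemma \ref{lem:weak} on $D$ independent examples from $\mu_t$. This uses $ND$ examples from $\mu$. Given $f_1,\ldots,f_t$, the error $e_t$ of $f_{t+1}$ under $\mu_t$ has expectation at most $\frac13$.

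Taking the expectation only over a new batch, set
\[
\Phi_t=\E_{x_1,\ldots,x_N}\log_2\sum_{j=1}^N2^{k_t(x_j)}.
\]
When $t$ increases by one, the sum is multiplied by $1+\theta$, where $\theta$ is the fraction of the weight of the batch on which $f_{t+1}$ errs. The mean of $\theta$ is $e_t$, so $\Phi_{t+1}\le\Phi_t+\log_2(1+e_t)$ by concavity. Since $\Phi_0=\log_2N$, we get $\E\,2^{\Phi_T}\le N(4/3)^T$. As $0.45-\log_2\frac43>\frac1{30}$, Markov's inequality gives
\[
\Pr[\Phi_T>0.45\,T]\le N2^{-T/30}\le1/N.
\]

The learner returns the median of $f_1,\ldots,f_T$. Let $p$ be its error. Wherever the median errs we have $k_T\ge T/2$, so $\Phi_T\ge\frac T2(1-(1-p)^N)$. If $\Phi_T\le0.45\,T$, then $(1-p)^N\ge\frac1{10}$, and thus $p\le(\ln10)/N<3/N$. Consequently, $\E\,p\le4/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OIG}(1)]
For $n\ge2$, put $\Lambda_n=D\log_2(2+n/D)$ and $N=\lfloor(n-1)/(61\Lambda_n)\rfloor$. If $N\ge2$, then the learner of Lemma \ref{lem:boost} uses at most $61N\Lambda_n\le n-1$ examples. If $N<2$, then $n=O(\Lambda_n)$. In both cases there is a learner $B$ using $n-1$ examples with expected error $O(\Lambda_n/n)$.

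We convert this into a leave-one-out bound by resampling, as in \cite{ADDST}. Given $n-1$ examples, draw $n-1$ of them uniformly with replacement and run $B$. Return the pointwise median of the resulting distribution of predictors. This defines a symmetric learner.

Fix a target and points $x_1,\ldots,x_n$. Let $p_i$ be the probability that $B$ errs at $x_i$ when it is run on a resample of the other $n-1$ examples. Now apply the guarantee for $B$ to the empirical distribution of $x_1,\ldots,x_n$. A sample of size $n-1$ avoids the index $i$ with probability $(1-1/n)^{n-1}\ge1/e$, and conditionally on this it is such a resample. Therefore $\sum_ip_i=O(\Lambda_n)$. A leave-one-out error at $i$ requires $p_i\ge\frac12$, so there are $O(\Lambda_n)$ of them.

By Lemma \ref{lem:loo}, with $2n$ examples we obtain error
\[
O\Big(\frac{D\log(2+n/D)+\log(2/\delta)}{n}\Big)
\]
with probability at least $1-\delta$. This is at most $\eps$ when $n$ is a sufficiently large constant multiple of $(D\log(1/\eps)+\log(1/\delta))/\eps$.
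\end{proof}

\subsection{Orienting the spiral with two turns}
We return to the running example and show that its signs are easy to predict with constant accuracy.

\begin{lemma}\label{lem:guess}
For every finite $Y\subseteq\N$, there is a rule guessing the sign of each $i\in Y$ from $(u_j)_{j\in Y\setminus\{i\}}$ that makes at most $|Y|/6+11$ wrong guesses on every $u\in S_{\infty,2}$.
\end{lemma}

\begin{proof}
We use the notation and the rules (a)--(c) of Example \ref{ex:two}. For $i\in Y$, let $A_i$ be the set of positive coordinates in $Y\setminus\{i\}$, and let
\[
B_i=\{k\in Y\setminus\{i\}:\ k\text{ is negative},\ k\not\to i,\text{ and }j\to k\text{ for all }j\in A_i\}.
\]
Guess that $i$ is positive exactly when $j\to i$ for all $j\in A_i$ and $|B_i|\le5$. This rule does not use $u_i$.

First let $i$ be positive. By (a), the guess is wrong only if $|B_i|\ge6$. By (b), if $k\in B_i$, then $i$ is the unique positive coordinate of $Y$ with $i\not\to k$. So the sets $B_i$ of the positive coordinates are pairwise disjoint. Hence at most $|Y|/6$ positive coordinates are guessed wrongly.

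Now let $W$ be the set of negative coordinates that are guessed wrongly. For each $i\in W$, the set $A_i$ consists of all positive coordinates of $Y$, and $j\to i$ for all $j\in A_i$. By (c), any two distinct $i,k\in W$ therefore satisfy $k\in B_i$ or $i\in B_k$. Thus $\binom{|W|}2\le5|W|$, and $|W|\le11$.
\end{proof}

Fix $0<\eta<\min(\gamma,\frac12-\gamma)$ and an $\eta$-encoding of $S_{\infty,2}$. For $d\ge1$, let $H_d$ be the class of all functions on $[d]\times\N$ whose restriction to each set $\{b\}\times\N$ encodes a tuple of $S_{\infty,2}$.

\begin{lemma}\label{lem:oig}
$\OIG_\gamma(H_d)<66d$.
\end{lemma}

\begin{proof}
Let $x\in([d]\times\N)^n$ and let $S\subseteq H_d|_x$ be finite. For $b\in[d]$, let $Y_b$ be the set of all $i$ such that $(b,i)$ occurs in $x$. In the direction of a repeated point, all lines are singletons and contribute nothing to the outdegrees.

In the direction of any other point $(b,i)$, a line determines the values at all remaining points. Since the encoding is injective, it determines the guess of Lemma \ref{lem:guess} for $i\in Y_b$. Select a value of the line with the guessed sign if there is one, and an arbitrary value otherwise. If the guess is correct for $s\in S$, then the selected value is within $\eta<\gamma$ of the value of $s$. So every $\gamma$-outdegree is at most
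\[
\sum_{b=1}^d\Big(\frac{|Y_b|}6+11\Big)\le\frac n6+11d.
\]
For $n\ge66d$ this is at most $n/3$, so $S$ is not hard.
\end{proof}

\subsection{The lower bound}
By Lemma \ref{lem:spiral}(1), the numbers of tuples of $S_{n,2}$ with $k$ positive coordinates are proportional to the expected numbers of $k$-cliques in a uniformly random graph. They peak at a value of $k$ of order $\log n$. We draw the target from the two layers at this peak.

\begin{lemma}\label{lem:lower}
Let $K\ge2$ and $n=K2^{K-1}+K-1$. For every learner using at most $dn/2$ examples, there are a target in $H_d$ and a distribution for which the error exceeds $2^{-K-3}$ with probability at least $\frac1{24}$.
\end{lemma}

\begin{proof}
Let $N_k$ be the number of tuples of $S_{n,2}$ with $k$ positive coordinates. By Lemma \ref{lem:spiral}(1),
\[
\frac{N_K}{N_{K-1}}=\frac{n-K+1}{K}\,2^{-(K-1)}=1.
\]
Let $R$ be the set of tuples with $K-1$ or $K$ positive coordinates, so that $|R|=2N_K$. By Lemma \ref{lem:spiral}(2), each positive coordinate of a tuple can be made negative in exactly one way without changing the other coordinates. Hence $R$ has exactly $KN_K$ lines with two values. The fractions $\pi_i$ of $R$ lying on such lines therefore satisfy
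\begin{equation}\label{eq:pi}
\sum_{i=1}^n\pi_i=\frac{2KN_K}{|R|}=K.
\end{equation}

We extend each $u\in R$ to a tuple of $S_{\infty,2}$ by making all coordinates $j>n$ negative. For $i<j$ with $j>n$, we set $(u_{ij},u_{ji})=(4,5)$ if $i$ is positive and $(u_{ij},u_{ji})=(2,1)$ if $i$ is negative. For $i\le n$, the extended vector $u_i$ depends only on the original vector $u_i$. So the trace on $[n]$ of the extended set has the same lines as $R$.

Let the target $h\in H_d$ encode the extensions of $d$ independent uniform tuples of $R$, and let $\mu$ be uniform on $Y=[d]\times[n]$. Let $P$ and $F$ be the sets of points of $Y$ at which $h$ and the predictor, respectively, exceed $\frac12$. Then $|P|\le dK$. The predictor errs at every point of $F\triangle P$, since $\frac12-\eta>\gamma$.

Put $F'=F$ if $|F|\le2dK$ and $F'=\varnothing$ otherwise, and let $Z=|F'\triangle P|$. In both cases,
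\[
Z\le|F\triangle P|\qquad\text{and}\qquad Z\le3dK.
\]
Apply Lemma \ref{lem:pair} to the learner that returns the indicator function of $F'$. Together with \eqref{eq:pi}, it gives $\E Z\ge dK/4$. On the other hand, $\E Z\le dK/8+3dK\Pr[Z>dK/8]$. Hence $Z>dK/8$ with probability at least $\frac1{24}$. In that event the error exceeds $K/(8n)\ge2^{-K-3}$, because $n\le K2^K$. This holds on average over $h$, and therefore for some $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OIG}(2)]
Let $d=\lfloor D/66\rfloor\ge D/132$ and $H=H_d$. By Lemma \ref{lem:oig}, $\OIG_\gamma(H)\le D$. Given $\eps,\delta\le\frac1{32}$, put $K=\lfloor\log_2(1/\eps)\rfloor-3$. Then
\[
K\ge2,\qquad K\ge\tfrac13\log_2(1/\eps),\qquad \frac1{16\eps}\le2^K\le\frac1{8\eps}.
\]
Since $\delta<\frac1{24}$, Lemma \ref{lem:lower} yields
\[
m_\gamma(H;\eps,\delta)>\frac{dn}2\ge dK2^{K-2}\ge\frac{d\log_2(1/\eps)}{192\,\eps}.
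\]

The term involving $\delta$ is classical. By the proof of Lemma \ref{lem:lower}, there are two targets in $H$ that agree at a point $x$ and have opposite signs at a point $x'$. Their values at $x'$ differ by more than $2\gamma$. Give $x'$ mass $2\eps$ and $x$ the remaining mass. If $x'$ is not sampled, the two targets produce the same examples, and every predictor errs at $x'$ for one of them. So a successful learner needs $\frac12(1-2\eps)^m\le\delta$, i.e., $m=\Omega(\log(1/\delta)/\eps)$. The larger of the two lower bounds is at least half of their sum, which finishes the proof.
\end{proof}

\section{Concluding remarks}

We have seen that the two main features of multiclass learning, the characterization by pseudo-cubes and the rate $1/\eps$, both fail for realizable regression and both survive for ample classes.

The examples use only the fact that training labels carry more information than has to be predicted. The same happens in adversarially robust classification, where the bounds of Montasser, Hanneke, and Srebro \cite{MHS} have the same shape as \eqref{eq:old}. The classes $H_d$ transfer to that setting as follows. Take as instances the points $x$, the pairs $(x,v)$ of a point and a value, and two anchors $o_-,o_+$. An instance $(x,v)$ may stay unchanged or be perturbed to $x$ or to the anchor with the sign of $v$. Any other instance may be perturbed arbitrarily. The classifier associated with $h$ gives each anchor its sign, gives $x$ the sign of $h(x)$, and gives $(x,v)$ the sign of $v$ exactly when $v=h(x)$. This classifier is robust precisely at the instances $(x,h(x))$, so learning it robustly amounts to predicting the signs of $h$ from its exact values.

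Two questions remain. At a fixed scale and confidence, binary classes have sample complexity of order $1/\eps$, while $H_d$ has sample complexity of order $\log(1/\eps)/\eps$. We do not know \emph{which intermediate rates occur}. Finally, \cite{ChMa} considers two weakenings of ampleness, isometricity and lopsidedness. It would be interesting to know \emph{whether either of them suffices} for the conclusion of Theorem \ref{thm:ample}.

\end{document}
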